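# The competitive ratio of random-order vector generalized assignment is d + O(1)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naori and Raz gave a $(5.14d+2.57)$-competitive algorithm for the $d$-dimensional generalized assignment problem in the random-order model. We give a $(d+40)$-competitive algorithm. No algorithm is better than $d$-competitive, so this determines the optimal ratio up to an additive constant independent of $d$. For small $d$ we give a second algorithm, with ratio $2d^{d/(d-1)}$ for $d\ge2$ and $2e<5.44$ for $d=1$. The latter improves the best known ratios for one-dimensional generalized assignment ($6.52$) and for the knapsack secretary problem ($5.59$).

## 1. Introduction

### The problem

In the *vector generalized assignment problem* (VGAP) there are $m$ bins, each with a $d$-dimensional capacity, and $n$ items. Each item has a finite list of *options*. An option $o$ specifies a bin $j(o)$, a nonnegative weight vector $w_o=(w_{o,1},\dots,w_{o,d})$ and a profit $p_o\ge0$. A packing chooses at most one option per item and respects every capacity in every coordinate.

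The usual definition has one option per item and bin. Allowing several costs nothing in our proofs, and makes packing integer programs with $d$ constraints the special case $m=1$. We discard options that do not fit in an empty bin. After scaling, all capacities are $1$ and $w_o\in[0,1]^d$.

The bins and $n$ are known in advance. The items arrive in uniformly random order and reveal their options on arrival. Each must be packed or rejected immediately and irrevocably. An algorithm is *$c$-competitive* if $c\cdot\mathbb E[\mathrm{ALG}]\ge\mathrm{OPT}$ on every instance. The case $d=1$ is the generalized assignment problem (GAP). With a single bin and one option per item, GAP is the knapsack secretary problem.

### Previous results

For general $d$, Naori and Raz [12] proved the ratio $e^{1/4}(4d+2)\approx5.14d+2.57$. We know of no later improvement for $d\ge2$. They also proved a lower bound, stated as $\Omega(d)$. Their construction in fact gives the lower bound $d$ (see Section 6).

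For GAP, the ratio $8.1$ of Kesselheim, Radke, Tönnis and Vöcking [9] was improved to $6.99$ by Naori and Raz and, independently, by Albers, Khan and Ladewig [1]. The best known ratio is $2/(1-\ln2)\approx6.52$, due to Klimm and Knaack [10].

For knapsack secretary, the best known ratio is $5.59$, due to Balkanski, Chatzitheodorou, Fotakis and Tolias [2]. They and, independently, Garbea, Patel and Pountourakis [6] showed that the ratio $e$ is unattainable.

### New results

Put $\gamma_1=e$ and $\gamma_d=d^{d/(d-1)}$ for $d\ge2$.

**Theorem 1.** For every $d\ge1$, VGAP has a $(d+40)$-competitive algorithm. Hence its optimal competitive ratio lies in $[d,\,d+40]$.

**Theorem 2.** For every $d\ge1$, VGAP has a $2\gamma_d$-competitive algorithm. In particular, GAP and knapsack secretary have $2e$-competitive algorithms.

Both theorems hold for all $n$ and $m$, with no lower-order terms. The algorithms are randomized (we allow sampling of uniform reals) and solve at most one polynomial-size linear program per arrival.

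| Problem | Best previous ratio | This paper |
|---|---|---|
| Knapsack secretary | 5.59 [2] | 5.44 |
| GAP | 6.52 [10] | 5.44 |
| VGAP, $d=2$ | 12.84 [12] | 8 |
| VGAP, $d=3$ | 17.98 [12] | 10.40 |
| VGAP, $d=100$ | 516.2 [12] | 140 |
| VGAP, general $d$ | $5.14d+2.57$ [12] | $\min\{2\gamma_d,\ d+40\}$ |

Since $2\gamma_d\le4d$ for $d\ge2$, the improvement is strict in every dimension. For $d\ge2$ it also beats the ratio $4d+2$ that [12] obtains for the special case of at least two identical knapsacks.

### Method and credits

We use the framework of Kesselheim et al. [8, 9]: solve a relaxation on the items seen so far, and let the solution propose an option for the current item. Theorem 1 has three ingredients.

1. An algorithm that packs only one item per bin can earn a $1/(d+2)$ fraction of the best assignment with $d$ items per bin (Section 3).
2. If capacity is released gradually, and each item must leave a margin depending on its size, then a coordinate of size $u$ causes a rejection with probability $O(u^2)$. This gives a guarantee independent of $d$ (Section 4) and is the main new tool.
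3. A weighting function divides each option of the optimum between these two guarantees, charging at most $d$ per bin to the first (Section 5).

Weighting functions of this type are known in bin packing as dual feasible functions [5]. Balkanski et al. [2] also use a single-choice rule to cover size-dependent deficits, in one dimension. Offline guarantees in terms of $\ell_1$ column norms appear in [4].

Theorem 2 uses the device of Klimm and Knaack [10] (see also [7]): let a bin overflow virtually by one item, and toss a fair coin between that item and the others. We add the rule of accepting with probability equal to the bin's free fraction. This is a form of attenuation, as in [3]. The constant $\gamma_d$ also occurs in random-order hypergraph matching [11].

## 2. Proposals

Write $y_+=\max\{y,0\}$, and let $O^*$ be the set of options in an optimal packing. Let $i_k$ be the item arriving in round $k$, and let $S_k=\{i_1,\dots,i_k\}$.

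Each procedure below associates a linear program with every set $S$ of items. The program has a variable $x_o\ge0$ for each option of an item in $S$, and the variables of each item sum to at most $1$. The objective and the bin constraints depend on the procedure. Let $x^S$ be an optimal solution and $V(S)$ its value.

The choice of $x^S$ must not depend on the order in which $S$ arrived. To ensure this, label the arrivals by an independent uniformly random permutation, and pass the program to a deterministic solver in label order. The resulting labelling of the items is independent of the arrival order, and we condition on it throughout.

Given numbers $\theta_1,\dots,\theta_n\in[0,1]$, item $i_k$ *proposes* at most one of its options, denoted $o_k$. It proposes $o$ with probability $\theta_kx_o^{S_k}$, using fresh randomness. We use two standard facts.

**(F1)** Let $\varphi$ be a function on options, with $\varphi(o_k)=0$ when there is no proposal. For $k\le\ell$,
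$$\mathbb E[\varphi(o_k)\mid S_k,S_\ell]=\frac{\theta_k}{k}\sum_o\varphi(o)\,x_o^{S_k}.$$
This holds because $i_k$ is conditionally uniform in $S_k$.

**(F2)** Given $S_k$, $i_k$ and $o_k$, the history of the first $k-1$ rounds has the same distribution as it has given $S_{k-1}$ alone. This holds because $o_k$ depends only on $S_k$, $i_k$ and fresh randomness.

## 3. Accepting with probability equal to the free fraction

The following procedure *marks* options. Its parameters are an integer $b\ge1$, a time $\tau\in(0,1)$, and a rule giving each option a scalar size $z_o\in[0,1]$.

> **Mark$(z,b,\tau)$.** The linear program maximizes $\sum_op_ox_o$, with the constraint $\sum_{o:j(o)=j}z_ox_o\le b$ for each bin $j$.
>
> Draw $n$ independent uniform times in $[0,1]$, and give the $k$-th smallest to the $k$-th arrival. Let $r$ be the number of times that are at most $\tau$. Set $\theta_k=0$ for $k\le r$ and $\theta_k=1$ for $k>r$.
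>
> Each bin $j$ has a counter $L_j$, initially $0$. When an option $o$ is proposed to bin $j$, mark it with probability $(1-L_j)_+$. If it is marked, add $z_o$ to $L_j$.

Since the arrival order is uniform, the times of the items are independent and uniform. Let $R_t$ denote a random set that contains each item independently with probability $t$.

**Lemma 3.** The expected total profit of the marked options is at least
$$\int_\tau^1\Big(\frac\tau t\Big)^b\,\frac{\mathbb E[V(R_t)]}{t}\,dt .$$

*Proof.* First fix $r$ and a bin $j$. Let $Y_k$ be the value of $(1-L_j)_+$ after round $k$. Let $Z_k$ be the size proposed to $j$ in round $k$, or $0$ if there is no such proposal. Given the earlier history and the proposal, the expectation of $Y_k$ is
$$(1-Y_{k-1})Y_{k-1}+Y_{k-1}(Y_{k-1}-Z_k)_+\ \ge\ (1-Z_k)Y_{k-1}.$$
We have $1-Z_k\ge0$, so (F1) gives $\mathbb E[1-Z_k\mid S_k]\ge(1-b/k)_+$. Start from $Y_r=1$. By (F2) and induction, for every $k\ge r$ and every value of $S_k$,
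$$\mathbb E[Y_k\mid S_k]\ \ge\ \pi(r,k):=\prod_{h=r+1}^k\Big(1-\frac bh\Big)_+ .\tag{1}$$

Now let $r$ be random again. Condition on item $i$ having time $t>\tau$, and on the set $T$ of earlier items. Put $k=|T|$. The times of $T$ are independent and uniform in $[0,t]$. Thus $r\sim\mathrm{Bin}(k,\tau/t)$, and the order of $T$ is uniform and independent of $r$. There are two cases.

- If $k\ge b$, then $\pi(r,k)=\binom rb/\binom kb$, whose expectation is $(\tau/t)^b$.
- If $k<b$, then $\mathbb E[\pi(r,k)]\ge\Pr[r=k]=(\tau/t)^k\ge(\tau/t)^b$.

Under this conditioning, the proposal of $i$ is independent of the earlier history. By (1), whichever option $i$ proposes is marked with probability at least $(\tau/t)^b$.

Let $v_i(S)$ be the contribution of item $i$ to the objective value of $x^S$, with $v_i(S)=0$ if $i\notin S$. Given only that $i$ has time $t$, the set $T\cup\{i\}$ is distributed as $R_t$ conditioned on containing $i$. The expected profit of its proposal is therefore $\mathbb E[v_i(R_t)]/t$. Integrate over $t$, sum over $i$, and use $\sum_iv_i(S)=V(S)$. ∎

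### Proof of Theorem 2

Run Mark with $z_o=\|w_o\|_\infty$ and $b=d$. Call a marked option *regular* if its bin's counter is at most $1$ immediately after the marking, and *overflowing* otherwise.

The regular options of a bin fit together, since their $\ell_\infty$ norms sum to at most $1$. A bin has at most one overflowing option, because its marking probability is $0$ afterwards, and that option fits by itself. Toss a fair coin at the start. On heads, pack exactly the regular options. On tails, pack exactly the overflowing ones. This is a feasible online algorithm, and it earns half of the marked profit in expectation.

For each bin $j$,
$$\sum_{o\in O^*:\,j(o)=j}z_o\ \le\ \sum_{a=1}^d\ \sum_{o\in O^*:\,j(o)=j}w_{o,a}\ \le\ d .$$
So the restriction of $O^*$ to $R_t$ is feasible for the linear program, and $\mathbb E[V(R_t)]\ge t\cdot\mathrm{OPT}$. By Lemma 3,
$$\mathbb E[\mathrm{ALG}]\ \ge\ \frac{\mathrm{OPT}}2\int_\tau^1(\tau/t)^d\,dt .$$
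For $d=1$, take $\tau=1/e$. The integral is then $1/e$. For $d\ge2$, take $\tau=d^{-1/(d-1)}$. The integral is then $(\tau-\tau^d)/(d-1)=\tau/d=1/\gamma_d$. ∎

### Packing one item per bin

Let $M_d$ be the maximum profit of a set of options containing at most one option per item and at most $d$ options per bin. Weights are ignored in this definition.

**Lemma 4.** For $d\ge25$, there is an online algorithm **Single** with expected profit at least $M_d/(d+2)$.

*Proof.* Run Mark with $z_o=1$ for all $o$, with $b=\lceil d/5\rceil$ and with $\tau=1/2$. Each bin receives at most one mark, so we can pack every marked option.

Fix a solution attaining $M_d$. For the analysis only, pad it with dummy items of profit zero so that each bin has exactly $d$ items. Sample every item, including the dummies, with probability $t\ge1/2$. In a bin with $N$ sampled items, keep a uniformly random subset of $\min\{b,N\}$ of them. The real items kept form a feasible solution of the linear program on $R_t$. By symmetry, each item is kept with probability
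$$\frac{\mathbb E\min\{b,\mathrm{Bin}(d,t)\}}d\ \ge\ \frac bd\Pr[\mathrm{Bin}(d,\tfrac12)\ge b]\ \ge\ \frac bd\,(1-2^{-d/5}).$$
The last step uses Hoeffding's inequality: $\Pr[\mathrm{Bin}(d,\frac12)\le d/5]\le e^{-0.18d}\le2^{-d/5}$.

Hence $\mathbb E[V(R_t)]\ge\frac bd(1-2^{-d/5})M_d$. Also, $\int_{1/2}^1b(2t)^{-b}\,dt/t=1-2^{-b}$. By Lemma 3, the expected profit is at least
$$\frac{M_d}d(1-2^{-d/5})(1-2^{-b})\ \ge\ \frac{M_d}d\,(1-2\cdot2^{-d/5})\ \ge\ \frac{M_d}{d+2},$$
because $2^{d/5}\ge d+2$ for $d\ge25$. ∎

## 4. A guarantee independent of the dimension

Fix $s\in(0,1/3]$. For $w\in[0,1]^d$, define
$$c_s(w)=\begin{cases}\Big(1-\sum_{a=1}^d\min\{w_a^2/s,\ 1/3\}\Big)_+&\text{if }\|w\|_\infty\le1-s,\\[3pt]0&\text{otherwise.}\end{cases}$$

**Proposition 5.** There is an online algorithm **Pace**$(s)$ with expected profit at least
$$\frac{3s}{19}\sum_{o\in O^*}c_s(w_o)\,p_o .$$

### The algorithm

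Let $\nu=6n/(6+s)$. Let $\theta_k$ be the length of $[k-1,k]\cap[\nu,n]$, and put $\alpha_k=\theta_k/k$. Since $\theta_k>0$ implies $k>\nu$,
$$\sum_{k=1}^n\alpha_k\le\frac{n-\nu}{\nu}=\frac s6,\qquad\quad\frac1n\sum_{k=1}^n\theta_k=\frac s{6+s}\ge\frac{3s}{19}.\tag{2}$$
Define the *margin* of a number $u\ge0$ to be $\mu(u)=\min\{u/4,\ s/2\}$.

> **Pace$(s)$.** The linear program maximizes $\sum_oc_s(w_o)p_ox_o$, with the constraint $\sum_{o:j(o)=j}w_{o,a}x_o\le1$ for each bin $j$ and coordinate $a$.
>
> Each pair $(j,a)$ has a *credit*, initially $1-s/2$. In round $k$:
>
> 1. Generate a proposal as in Section 2.
> 2. If option $o$ is proposed, pack it if and only if, for every $a$, the credit of $(j(o),a)$ is at least $w_{o,a}+\mu(w_{o,a})$. If it is packed, subtract $w_{o,a}$ from that credit for every $a$.
> 3. Add $3\alpha_k$ to every credit.

Credits never become negative. By (2), each pair $(j,a)$ receives total credit at most $1-s/2+3\cdot s/6=1$. So the packing is feasible.

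### One bin and one coordinate

Fix a pair $(j,a)$. Let $G_k$ be its credit after round $k$, so $G_0=1-s/2$. Let $W_k=w_{o_k,a}$ if round $k$ has a proposal to bin $j$, and let $W_k=0$ otherwise. By (F1),
$$\mathbb E[W_k\mid S_\ell]\le\alpha_k\qquad(k\le\ell).\tag{3}$$

Define
$$U(x)=\begin{cases}x^2&\text{if }0\le x\le3s/2,\\ 3sx-9s^2/4&\text{if }x\ge3s/2.\end{cases}$$
This function is increasing and convex. It satisfies $U(x)\le x^2$ and $U'(x)=\min\{2x,3s\}$.

**Lemma 6.** For every $k\ge0$, every value of $S_k$ and every $x\ge0$,
$$\Pr[G_k<x\mid S_k]\le\frac{U(x)}{U(G_0)}.$$

*Proof.* We first show that for $y>0$ and $u\ge0$,
$$\mu(u)<y\quad\Longrightarrow\quad U(y+u)\le U(y)+3U'(y)\,u.\tag{4}$$
If $y>s/2$, then $U'(y)\ge s$, while $U'\le3s$ everywhere, and (4) follows. If $y\le s/2$, then $\mu(u)<y$ forces $u<4y$. In that case
$$U(y+u)\le(y+u)^2\le y^2+6yu=U(y)+3U'(y)\,u .$$

We now use induction on $k$, simultaneously for all $x$ and all values of $S_k$. For $k=0$, the probability is $0$ if $x\le G_0$, and the bound is at least $1$ otherwise.

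Let $k\ge1$ and put $y=x-3\alpha_k$. If $y\le0$, the probability is $0$, since $G_k\ge3\alpha_k$. So suppose $y>0$, and set
$$\widetilde W=W_k\cdot\mathbf 1[\mu(W_k)<y].$$
We claim that
$$G_k<x\quad\Longrightarrow\quad G_{k-1}<y+\widetilde W.\tag{5}$$
If nothing is packed in bin $j$ in round $k$, then $G_k<x$ means $G_{k-1}<y$, and (5) holds. If something is packed there, then $G_k<x$ means $G_{k-1}-W_k<y$. The packing rule gives $\mu(W_k)\le G_{k-1}-W_k<y$. Hence $\widetilde W=W_k$, and (5) holds again.

Condition on $S_k$, $i_k$ and $o_k$. This fixes $\widetilde W$ and $S_{k-1}$. By (F2), the induction hypothesis applies at the threshold $y+\widetilde W$. Averaging over $i_k$ and $o_k$ gives
$$
\begin{aligned}
U(G_0)\Pr[G_k<x\mid S_k]&\le\mathbb E[U(y+\widetilde W)\mid S_k]\\
&\le U(y)+3U'(y)\,\alpha_k\\
&\le U(y+3\alpha_k)=U(x).
\end{aligned}
$$
The second line uses (3) and (4), noting that $\widetilde W\le W_k$ and $\mu(\widetilde W)<y$. The third line uses convexity. ∎

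**Lemma 7.** For every $u\in[0,1-s]$, every $k\ge0$ and every value of $S_k$,
$$\Pr[G_k<u+\mu(u)\mid S_k]\le\min\{u^2/s,\ 1/3\}.$$

*Proof.* Since $s\le1/3$, we have $G_0\ge3s/2$ and
$$U(G_0)=3s\,(1-5s/4)\ge7s/4 .$$
Also $u+\mu(u)\le5u/4$. Lemma 6 therefore bounds the probability by $\frac{25u^2/16}{7s/4}\le u^2/s$.

For the other bound, note that $u+\mu(u)\le1-s+s/2=G_0$. The event $G_k<G_0$ implies $\sum_{h\le k}W_h>3\sum_{h\le k}\alpha_h$. By (3) and Markov's inequality, this has conditional probability at most $1/3$. (If $\sum_{h\le k}\alpha_h=0$, it has probability $0$.) ∎

### Proof of Proposition 5

Condition on $S_k$, on $i_k$ and on $o_k=o$. If $\|w_o\|_\infty\le1-s$, then (F2), Lemma 7 for round $k-1$, and a union bound over the coordinates show that $o$ is packed with probability at least $c_s(w_o)$. Otherwise $c_s(w_o)=0$, and the same bound is trivial.

By (F1), the expected profit in round $k$ is therefore at least $\frac{\theta_k}k\mathbb E[V(S_k)]$. The restriction of $O^*$ to $S_k$ is feasible for the linear program, so
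$$\mathbb E[V(S_k)]\ge\frac kn\sum_{o\in O^*}c_s(w_o)\,p_o .$$
Sum over $k$ and apply (2). ∎

## 5. Combining the two guarantees

For $u\in[0,1]$ and $w\in[0,1]^d$, define
$$g(u)=\begin{cases}\min\{3u^2,\ 1/3\}&\text{if }u\le2/3,\\ 1-3(1-u)^2&\text{if }u>2/3,\end{cases}\qquad\qquad f(w)=\min\Big\{1,\ \sum_{a=1}^dg(w_a)\Big\}.$$
We charge a fraction $f(w_o)$ of each optimal option to Single, and the rest to Pace.

**Lemma 8.** $M_d\ge\sum_{o\in O^*}f(w_o)\,p_o$.

*Proof.* We first show that nonnegative numbers $u_i$ with $\sum_iu_i\le1$ satisfy $\sum_ig(u_i)\le1$. If all of them are at most $2/3$, this follows from $g(u)\le u$ on $[0,2/3]$. Otherwise one of them equals $1-\eta$ with $\eta<1/3$, and it contributes $1-3\eta^2$. The others sum to at most $\eta$, so they contribute at most $3\eta^2$.

Applying this in each coordinate gives $\sum_{o\in O^*:\,j(o)=j}f(w_o)\le d$ for every bin $j$. Set $x_o=f(w_o)$ for $o\in O^*$, and $x_o=0$ otherwise. This is a fractional assignment with total at most $1$ at each item and at most $d$ at each bin. The constraint matrix is the incidence matrix of a bipartite multigraph, which is totally unimodular. So some integral assignment has at least the same profit. ∎

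**Lemma 9.** For every $w\in[0,1]^d$,
$$f(w)+c_{1/3}(w)+9\int_0^{1/3}s\,c_s(w)\,ds\ \ge\ 1 .$$

*Proof.* All three terms are nonnegative, so we may assume $f(w)=\sum_ag(w_a)<1$. If $\|w\|_\infty\le2/3$, then $c_{1/3}(w)=1-f(w)$ by definition, and we are done.

Otherwise, say $w_1=\|w\|_\infty=1-\eta$ with $\eta<1/3$. Then $\sum_{a\ge2}g(w_a)<3\eta^2<1/3$. Since $g(u)\ge1/3$ for $u\ge1/3$, every other coordinate is less than $1/3$. Writing $\sigma^2=\sum_{a\ge2}w_a^2$, we get
$$1-f(w)=3\eta^2-3\sigma^2 .$$
For $0<s\le\eta$ we have $\|w\|_\infty\le1-s$, and hence $c_s(w)\ge2/3-\sigma^2/s$. Therefore
$$9\int_0^{1/3}s\,c_s(w)\,ds\ \ge\ 9\int_0^\eta\Big(\frac{2s}3-\sigma^2\Big)ds\ =\ 3\eta^2-9\eta\sigma^2\ \ge\ 3\eta^2-3\sigma^2 .\qquad∎$$

### Proof of the upper bound in Theorem 1

Suppose first that $d\le24$. We check that Theorem 2 already suffices. The quantity $\gamma_d/d$ decreases with $d$, by concavity of the logarithm. For $d\le9$ we have $2\gamma_d\le2ed\le d+40$. For $10\le d\le24$ we have $2\gamma_d\le2\cdot10^{1/9}d<2.6d\le d+40$.

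Now let $d\ge25$. Before the first arrival, choose one of three algorithms:

- with probability $\frac{d+2}{d+40}$, run Single;
- with probability $\frac{19}{d+40}$, run Pace$(1/3)$;
- with probability $\frac{19}{d+40}$, draw $s$ uniformly from $(0,1/3]$ and run Pace$(s)$.

The density of $s$ in the third case is $3$. Lemma 4 and Proposition 5 give
$$(d+40)\,\mathbb E[\mathrm{ALG}]\ \ge\ M_d+\sum_{o\in O^*}p_o\Big(c_{1/3}(w_o)+9\int_0^{1/3}s\,c_s(w_o)\,ds\Big).$$
By Lemmas 8 and 9, the right side is at least $\sum_{o\in O^*}p_o=\mathrm{OPT}$. ∎

## 6. The lower bound

For completeness, we give the construction of Naori and Raz [12], with simplified parameters. It supplies the lower bound in Theorem 1.

**Proposition 10** (Naori and Raz). No online algorithm for VGAP is $c$-competitive with $c<d$, even with a single bin.

*Proof.* Take $K$ groups of $d$ items each, and put $\varepsilon_h=(2d)^{h-K-1}$ for $h=1,\dots,K$. The $a$-th item of group $h$ has weight $1-d\varepsilon_h$ in coordinate $a$ and weight $\varepsilon_h$ in every other coordinate.

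Each whole group fits in the bin. If $h'>h$, every coordinate of an item in group $h'$ is at least $\varepsilon_{h'}>d\varepsilon_h$. So no two items from different groups fit together.

Independently give each item profit $1$ with probability $\rho$, and profit $0$ otherwise. Once an online algorithm packs its first item, it can add only later members of the same group. Their profits are independent of what it has seen. Thus $\mathbb E[\mathrm{ALG}]\le1+(d-1)\rho$, whereas $\mathbb E[\mathrm{OPT}]\ge d\,\big(1-(1-\rho^d)^K\big)$. Let $K\to\infty$ and then $\rho\to0$. ∎

We have not optimized the constant $40$. It remains open whether the optimal ratio is $d+o(1)$, and what its exact value is for $d=1$.
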